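\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\bar e}
\DeclareMathOperator{\diag}{diag}

\title{The smallest maximal set of binary\\ mutually orthogonal frequency squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu(n)$ be the least size of a maximal set of mutually orthogonal frequency squares of type $(n;n/2)$. We determine its order of magnitude for every even $n$: $\mu(n)=\Theta(\log q/\log\log q)$, where $q$ is the least positive integer not dividing $n$. We also show that $\mu(n)\ge5$ for all large $n$ divisible by $4$, and that no maximal pair exists for large even $n$. The last statement proves a conjecture of Cavenagh, Mammoliti and Wanless for all but finitely many orders.
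\end{abstract}

\section{Introduction}

Let $n$ be even, and call a row or column a \emph{line}. A (binary) \emph{frequency square} of order $n$ is an $n\times n$ matrix with entries $\pm1$ and all line sums zero. Two such squares are \emph{orthogonal} if their entrywise inner product is zero, that is, if the four ordered pairs of symbols occur equally often. A set of mutually orthogonal frequency squares (MOFS) is \emph{maximal} if no further square of this kind can be added. Let $\mu(n)$ be the least size of a maximal set.

\paragraph{Previous results.}
Britz, Cavenagh, Mammoliti and Wanless \cite{BCMW} showed that $\mu(n)=1$ exactly when $n\equiv2\pmod4$, and that $\mu(4)=9$. Cavenagh, Mammoliti and Wanless \cite{CMW} proved that $\mu(n)\ge3$ when $4\mid n$, and conjectured that there is no maximal pair for any even $n$. They also proved that $\mu(n)>k$ when $n$ is divisible by a certain number that grows like a tower in $k$, and that
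\begin{equation}\label{old}
\mu(n)\le(2^v-1)^2,\quad\text{where $2^v$ is the largest power of $2$ dividing $n$.}
\end{equation}
Further maximality criteria and constructions, based on exact congruences, appear in \cite{JP,BW,BCW}; the last two papers call our notion ``type-maximal''. To my knowledge the above bounds on $\mu(n)$ have not been improved.

\paragraph{New results.}
Let $q=q(n)\ge3$ be the least positive integer that does not divide $n$. It is a prime power, and $q=O(\log n)$ by Chebyshev's estimate.

\begin{theorem}\label{main}
There are absolute constants $c_1,c_2>0$ such that, for every even $n$,
\[
c_1\frac{\log q}{\log\log q}\le\mu(n)\le c_2\frac{\log q}{\log\log q}.
\]
As $q\to\infty$, the lower bound holds with $c_1=2-o(1)$.
\end{theorem}

Thus $\mu$ is bounded on a set of even integers if and only if some fixed positive integer divides none of them. In particular $\mu$ is bounded on the powers of $2$, where \eqref{old} gives only the trivial bound $(n-1)^2$. It also follows that $\max_{n\le x}\mu(n)=\Theta(\log\log x/\log\log\log x)$.

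\begin{theorem}\label{small}
For all sufficiently large even $n$ there is no maximal pair of MOFS of order $n$. If moreover $4\mid n$, then $\mu(n)\ge5$.
\end{theorem}

We give no explicit threshold in Theorem~\ref{small}, and the conjecture remains open for finitely many $n\equiv2\pmod4$.

\paragraph{Sources of ideas.}
The least non-divisor plays a similar role in the work of Alon, Kleitman, Pomerance, Saks and Seymour \cite{AKPSS} on uniform hypergraphs of positive discrepancy. Our lower bound combines their approach with the row pairing used in \cite{CMW}. The upper bound uses a congruence with a small error term, as do Cherkashin and Petrov \cite{CP}. It needs linear systems with bounded coefficients and superexponential solutions, a phenomenon found by H{\aa}stad \cite{H} and Alon and V\~u \cite{AV}. We build ours directly, because they must be compatible with orthogonality. The only result on frequency squares that we use is \eqref{old}.

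\paragraph{Notation.}
Put $N=n^2/4$ and $\Omega=\{\pm\frac12\}^k$. We encode squares $F_1,\dots,F_k$ by the array whose entry in cell $c$ is $f_c=\frac12(F_1(c),\dots,F_k(c))\in\Omega$. They are frequency squares when all line sums of $f$ vanish. They are MOFS when in addition $\sum_cf_cf_c^{\top}=NI$. Unit vectors are written $e_t$, and matrix norms are entrywise.

\section{The lower bound}

\begin{proposition}\label{lower}
Let $D=\lfloor3^k(k+1)k^{k/2}\rfloor$. If $q(n)>2D$, then for any $k$ frequency squares of order $n$ there is a frequency square orthogonal to all of them.
\end{proposition}

\begin{proof}
We first show that a zero-sum sequence in $\{0,\pm1\}^k$ splits into zero-sum subsequences of length at most $D$. Its multiplicity vector $a$ lies in the cone $\{a\ge0:\sum_va_vv=0\}\subseteq\R^{3^k}$. By Cramer's rule and Hadamard's inequality, each extreme ray contains a nonzero integer vector with at most $k+1$ nonzero entries, each at most $k^{k/2}$. By Carath\'eodory's theorem, $a$ is a nonnegative combination of at most $3^k$ such vectors. If the sequence is longer than $D$, some coefficient is at least $1$. Split off the corresponding subsequence and repeat.

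Let $L=\operatorname{lcm}(1,\dots,D)$. Then $2L\mid n$. Also $n>2DL$, since $n$ is divisible by a prime in $(D,2D]$.

Pair the rows. For a pair $i,i'$, the vectors $u_j=f_{ij}-f_{i'j}$ have sum zero. Split them as above, and group subsequences of equal length into bundles of total length $L$. Fewer than $DL<n/2$ terms are left over. So $n/(2L)$ bundles give a set $S$ of $n/2$ columns with $\sum_{j\in S}u_j=0$. Put $X_{ij}=-X_{i'j}=1$ for $j\in S$, and $X_{ij}=-X_{i'j}=-1$ otherwise. Doing this for every pair gives a frequency square $X$ with $\sum_cX_cf_c=0$.
\end{proof}

Taking $k=\mu(n)$ gives $\log q\le\frac12k\log k+O(k)$. This proves the lower bounds in Theorem~\ref{main}.

\section{An existence criterion for maximal sets}\label{crit}

In Sections \ref{crit}--\ref{corner}, the sign $\equiv$ means congruence modulo $1$.

A \emph{weight system} is a partition of $\{1,\dots,k\}$ into \emph{classes} $t\in T$ of even sizes $k_t\ge200$, with a rational weight $\gamma_t$ for each class. Let $\theta\in\R^k$ equal $\gamma_t$ on class $t$. The \emph{profile} $\pi(x)\in\R^T$ of $x\in\R^k$ lists the sums of its coordinates over the classes, so $\theta\cdot x=\gamma\cdot\pi(x)$. The profiles of elements of $\Omega$ are the $y\in\Z^T$ with $|y_t|\le k_t/2$.

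A vector $y\in\Z^T$ \emph{represents} $r$ if $\gamma\cdot y\equiv r$, and is a \emph{relation} if it represents $0$. It is \emph{short} if $|y_t|\le k_t/100$ for all $t$. Put
\[
\Lambda=\{v\in\Z^k:\theta\cdot v\equiv0\},\qquad \Sigma(r)=\{x\in\Omega:\theta\cdot x\equiv r\}.
\]
Call $r$ \emph{rich} if it has a short representative and some probability distribution with support exactly $\Sigma(r)$ has $\E x=0$ and $\E xx^\top=I/4$.

\begin{proposition}\label{complete}
Let $k=O(\log\log n)$, with $n$ even and sufficiently large in terms of the implied constant. Take a weight system whose relations are generated by the short ones, and rich numbers $g_0,g_1$. Let $Z$ be a set of at most $\sqrt n$ cells that meets the first row and the first column exactly in $(1,1)$. Let $\eps$ be a real matrix supported on $Z$, and put
\[
g_{ij}=\alpha_i+\alpha_j+\eps_{ij},\qquad \alpha_1=g_1-g_0/2,\qquad\alpha_i=g_0/2\quad(i>1).
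\]
Let $f_c\in\Sigma(g_c)$ be given for $c\in Z$, and put $w=\sum_{c\in Z}\eps_cf_c$. Suppose that
\begin{enumerate}
\item[(i)] the line sums of $g$ are integers, and the sum of all entries of $g$ is odd;
\item[(ii)] every coordinate of $N\theta-w$ lies in $\frac12+\Z$;
\item[(iii)] $N\|\theta\|_2^2-2\theta\cdot w+\|g\|_2^2$ is an odd integer;
\item[(iv)] $\|\eps\|_1<1$.
\end{enumerate}
Then there is a maximal set of $k$ MOFS of order $n$.
\end{proposition}

We need some preparation. Let $\B$ be the set of vectors in $\Lambda\cap\{0,\pm1\}^k$ with at most $k_t/100$ nonzero entries in each class $t$. It contains a lift of every short relation. It also contains the \emph{roots} $e_a-e_{a'}$, where $a,a'$ lie in one class. Hence $\B$ generates $\Lambda$.

If $r$ is rich and $b,b'\in\B$ have disjoint supports, then there is an $x$ with
\begin{equation}\label{par}
x,\ x+b,\ x+b',\ x+b+b'\in\Sigma(r).
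\end{equation}
Indeed, put $x=-(b+b')/2$ on the two supports, and choose the other coordinates so that $\pi(x)$ is a short representative of $r$.

Write $b\odot b'=bb'^\top+b'b^\top$. Let $\Gamma$ be the group generated by the $b\odot b'$ for which $b,b'\in\B$ have disjoint supports.

\begin{lemma}\label{trade}
Let $\Delta$ be a symmetric integer matrix with zero diagonal such that $\Delta\theta\in\Z^k$ and $\theta^\top\Delta\theta\in2\Z$. Then $\Delta\in\Gamma$.
\end{lemma}

\begin{proof}
The quadratic form $\Delta$ takes even values on $\Z^k+\Z\theta$, the dual lattice of $\Lambda$. For a basis $(\beta_i)$ of $\Lambda$ we therefore have $\Delta=\sum c_{ij}\beta_i\beta_j^\top$ with $c_{ij}=c_{ji}\in\Z$ and $c_{ii}$ even. So $\Delta$ is a sum of matrices $b\odot b'$ with $b,b'\in\B$.

Permuting coordinates within classes changes $b'$ by a sum of roots, and can make its support disjoint from that of $b$. So modulo $\Gamma$ we may assume that $b'$ is a root, and then likewise that $b$ is a root. Roots in different classes have disjoint supports. Thus $\Delta$ is congruent modulo $\Gamma$ to a block diagonal matrix with zero row sums. Its diagonal is still zero.

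View a block as an integer edge weighting of a complete graph with all vertex sums zero. Every alternating $4$-cycle is the $\odot$-product of two disjoint roots, so it lies in $\Gamma$. While at least four vertices remain, use such cycles to move all the weight at one vertex onto a single edge. That edge then has weight zero, and we delete the vertex. On a triangle, zero vertex sums force all weights to be zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{complete}]
An integer matrix with $O(k^2)$ rows and bounded entries has $n^{o(1)}$ distinct columns, and its minors have size at most $n^{o(1)}$. This has two consequences.

First, a vector $u$ in the column lattice is a signed sum of at most $n^{o(1)}(1+\|u\|_\infty)$ columns. To see this, choose a largest nonsingular submatrix, reduce the coefficients of the other columns modulo its determinant, and use Cramer's rule. We apply this to $\B$ and to the generators of $\Gamma$.

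Second, the distributions $\nu_0,\nu_1$ witnessing that $g_0,g_1$ are rich can be chosen with all probabilities at least $n^{-o(1)}$. For each point, take a vertex of the polytope of solutions to the moment equations that gives the point positive mass, and average these vertices.

\emph{Step 1: a random array.}
Fill the cells outside $Z$ independently. Use $\nu_1$ in the first row and column, and $\nu_0$ in the other cells, which we call \emph{ordinary}. Fix $\lfloor n^2/5\rfloor$ disjoint $2\times2$ subarrays of ordinary cells, and put $\Delta=\sum_cf_cf_c^\top-NI$. By the Chernoff--Hoeffding bounds, some outcome has the following properties.
\begin{itemize}
\item All line sums are $O(n^{0.6})$, and the entries of $\Delta$ are $O(n^{1.1})$.
\item Each element of $\Sigma(g_1)$ occurs $n^{1-o(1)}$ times in the first row and in the first column. Each element of $\Sigma(g_0)$ occurs in $n^{1-o(1)}$ ordinary cells of every other row.
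\item In any two columns other than the first, each ordered pair from $\Sigma(g_0)$ occurs in the ordinary cells of $n^{1-o(1)}$ rows.
\item Each $2\times2$ pattern over $\Sigma(g_0)$ occurs in $n^{2-o(1)}$ of the fixed subarrays.
\end{itemize}
All changes below avoid $Z$, keep $f_c\in\Sigma(g_c)$, and use cells not changed before. By (i), and because $n$ is even, all line sums lie in $\Lambda$.

\emph{Step 2: line sums.}
Make the first column sum zero by at most $n^{0.6+o(1)}$ replacements $x\to x+b$ with $b\in\B$; these are available by \eqref{par}. Do the same for the first row. Then do the same for each other row, using ordinary cells and avoiding any column already changed $n^{0.7}$ times. At most $n^{0.9+o(1)}$ columns are excluded, so this is possible.

The remaining column sums are $O(n^{0.7})$ and add up to zero. The lattice $\Lambda$ has index at most $k^{k/2}$, so it has a basis with entries at most $k^{k/2}$. Expand the column sums in this basis, pair off positive and negative coefficients, and expand each basis vector in $\B$. This shows that the column sums can be cancelled by transfers of elements of $\B$ between columns, with each column in at most $n^{0.7+o(1)}$ transfers. Perform each transfer by swapping ordinary entries $x$ and $x+b$ in one row. Now all line sums vanish. At most $n^{1.7+o(1)}$ cells have changed, so $\|\Delta\|_\infty\le n^{1.7+o(1)}$.

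\emph{Step 3: orthogonality.}
The inner product of two frequency squares is divisible by $4$, so $\Delta$ is now an integer matrix with zero diagonal. The matrix $z_c=\theta\cdot f_c-g_c$ is integral and has odd entry sum. Since $\sum_cg_cf_c=w$, we have
\[
\sum_cz_cf_c=\Delta\theta+N\theta-w,\qquad
\|z\|_2^2=\theta^\top\Delta\theta+N\|\theta\|_2^2-2\theta\cdot w+\|g\|_2^2 .
\]
The first left side lies in $(\frac12+\Z)^k$, and the second is odd. By (ii), (iii) and Lemma~\ref{trade}, $-\Delta$ is a sum of at most $n^{1.7+o(1)}$ generators $b\odot b'$ of $\Gamma$. With $x$ as in \eqref{par}, the replacement
\[
\begin{pmatrix}x+b'&x+b\\x+b&x\end{pmatrix}\longrightarrow
\begin{pmatrix}x+b+b'&x\\x&x+b\end{pmatrix}
\]
preserves line sums and adds $b\odot b'$ to $\Delta$. Enough of the fixed subarrays are untouched, so we can reach $\Delta=0$. We now have $k$ MOFS.

\emph{Step 4: maximality.}
Define $z$ from the final array, and suppose that a frequency square $X$ is orthogonal to all $k$ squares. Then $\langle z,X\rangle=-\langle\eps,X\rangle$. The left side is an odd integer. By (iv), the right side has absolute value less than $1$, a contradiction.
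\end{proof}

\section{The weight system}\label{weights}

Put $\eta=2^{-14}$ and $C=2^{10}$. Let $d$ be a sufficiently large absolute constant that is a power of $4$, and let $m_0$ be sufficiently large in terms of $d$. Let $m$ be the least power of $16$ with $m\ge m_0$ and $m\log m\ge10^5\log q$. Put
\[
\rho=m^{1/4},\quad B=C^2m,\quad K=m^{10},\quad M_0=K^2q^{13},\quad M=M_0B^{3m/4},\quad G_0=M_0^{-1}\Z.
\]
Then $m=O(\log q/\log\log q)$ and $M=q^{O(1)}$.

If $2K\nmid n$, then $q\le2m^{10}$. This bounds $q$, hence $K$, hence the power of $2$ dividing $n$, and so $\mu(n)=O(1)$ by \eqref{old}. We may therefore assume that $2K\mid n$, so that $K^2\mid N$. We may also assume that $n$ is large. We shall construct a maximal set of $k=97dm$ MOFS, which proves Theorem~\ref{main}. In the rest of this section, implied constants do not depend on $d$ or $m$.

\paragraph{Good numbers.}
Call $r$ \emph{good} if $Nr$ is within $\eta$ of $\frac12+\Z$. Since $q$ is a prime power not dividing $n$, the image of $NG_0$ in $\R/\Z$ has order at least $q^{11}>4/\eta$. So we can choose:
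\begin{itemize}
\item good $h',h''\in G_0$ such that $h=h'-h''$ satisfies $Nh\in[\eta/2,\eta]+\Z$;
\item $g_0\in G_0$ and an odd integer $\omega$ such that $\eps_0=n^2g_0-\omega$ satisfies $|\eps_0|\le\eta$.
\end{itemize}
Put $g_1=(1-n)g_0$ and $g_2=(1-2n)g_0+\eps_0$.

We shall give each class a \emph{nominal weight} $\gamma^\circ_t$. Its actual weight is $\gamma_t=\gamma_t^\circ+\kappa_th$, where $\kappa_t$ is the least nonnegative integer that makes this number good. Note that $\kappa_t\le2/\eta$.

\paragraph{Hubs.}
There are $95$ classes of size $dm$, called \emph{hubs}. Their nominal weights, by which we label them, are
\[
h',\ h'',\ g_0,\ g_1,\ g_2;\qquad \rho^i/M_0\ \text{ and }\ \rho^ih\quad(0\le i\le4);\qquad\rho^{-i}\quad(1\le i\le80).
\]
All of these lie in $G_0$. For every class $t$, including those defined below, put $\be_t=e_t-\kappa_t(e_{h'}-e_{h''})$. Since $\kappa_{h'}=\kappa_{h''}=0$, these vectors form a basis of $\Z^T$, and $\be_t$ represents $\gamma_t^\circ$.

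Call $r$ \emph{cheap} if $r\equiv a/M_0+bh+c/K^2$ for integers $a,b,c$ with $|a|,|b|<\rho^5=m^{5/4}$. Expansion in base $\rho$ shows that a cheap number is represented by a vector supported on the hubs with entries $O(\rho)$.

\paragraph{The chain.}
Define numbers $\xi_0,\dots,\xi_m$ by
\[
\xi_0=1/M,\qquad \xi_{j+1}=B\xi_j+\ell_j/M_0,
\]
where the integer digits $0\le\ell_j<B$ are chosen as follows. Let $J$ be least with $B^J>M_0$. The first $3m/4+J$ digits are zero. Thus $\xi_{3m/4}=1/M_0$, and $\xi_j=B^j/M$ whenever $B^j\le M$.

A \emph{leg} of $J$ further steps replaces $\xi\in G_0$ by $B^J\xi+L/M_0$, for any chosen integer $0\le L<B^J$. It can therefore reach any element of $G_0$ modulo $1$. Use one leg to reach $0$, followed by one leg with $L=M_0$. For each hub $t$, use two legs to visit $\gamma_t^\circ$ and $C\sqrt m\,\gamma_t$. Use a last leg to return to $0$, and let all remaining digits be zero, so that $\xi_m\equiv0$. There is room for this, because $J\le21+13\log q/\log m$ gives $194J\le m/4$.

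Let $H$ be the symmetric Sylvester--Hadamard matrix of order $m$, so $H^2=mI$. The remaining classes are the \emph{chain classes} $X_j,Y_j$ $(0\le j<m)$, each of size $d$, with
\[
\gamma^\circ_{X_j}=\xi_j,\qquad \gamma^\circ_{Y_i}=C\sum_{j}H_{ij}\xi_j+\lambda\,\mathbf 1_{i=0}.
\]
The parameter $\lambda\in K^{-1}\Z$ will be chosen in Section~\ref{corner}. We have $k=97dm$, and all weights lie in $M^{-1}\Z$.

Treat elements of $\R^T$ as row vectors, and put
\[
\|y\|_*=\sum_{t\text{ chain}}|y_t|+m^{-1/2}\sum_{t\text{ hub}}|y_t|.
\]
Call $y\in\Z^T$ \emph{light} if its chain entries have total absolute value at most $1$ and its hub entries have absolute value at most $\sqrt m$. Every $\be_t$ is light, and light vectors are short.

\begin{lemma}\label{system}
For every $\lambda\in K^{-1}\Z$ the following hold.
\begin{enumerate}
\item[(a)] Every number with a light representative is rich.
\item[(b)] Every relation $V$ is a sum of at most $\|V\|_*+(k+1)\sqrt M$ short relations.
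\end{enumerate}
\end{lemma}

\begin{proof}
We first find a nearly orthogonal family of relations. Let $A_0=C\diag(H,H,\sqrt m\,I_{95})$, with blocks for the $X$-classes, the $Y$-classes and the hubs. Then $A_0^2=BI$.

Up to adding a cheap number, each entry of the column $A_0\gamma^\top$ is zero or the weight of a chain class. The entry $X_i$ gives $\gamma_{Y_i}$. The entry $Y_j$ gives $\gamma_{X_{j+1}}$, or $0$ if $j=m-1$. A hub $t$ gives $\gamma_{X_j}$, where $\xi_j\equiv C\sqrt m\,\gamma_t$. In each case the coefficients of $1/M_0$ and $h$ in the difference are $O(m)$. So there is a matrix $A_1$ with light rows such that the rows of $A=A_0-A_1$ are relations. These rows have chain entries $O(1)$ and hub entries $O(\sqrt m)$, so they are short.

Put $p_t=1/m$ for chain classes, $p_t=1$ for hubs, and $P=\diag(p_t)$. Then $k_t=dmp_t$ and $\sum_tp_t=97$. A light vector $y$ satisfies $|(yA_0^{-1})_t|\le p_t/C$. The geometric series for $(I-A_1A_0^{-1})^{-1}$ therefore gives
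\[
A^{-1}=A_0^{-1}(I+R),\qquad |R_{st}|\le2p_t/C.
\]
It follows that
\begin{equation}\label{inv}
|(yA^{-1})_t|\le2p_t/C\ \text{ for light }y,\qquad \|VA^{-1}\|_1\le\|V\|_*\ \text{ for all }V.
\end{equation}

(a) Let $y_0$ be a light representative of $r$. It suffices to find a distribution with full support on the profiles of $\Sigma(r)$ such that
\begin{equation}\label{mom}
\E y=0,\qquad \E y^\top y=\diag(k_t/4).
\end{equation}
Indeed, choose $x\in\Omega$ uniformly with profile $y$. By symmetry within classes, $\E x=0$ and coordinates in different classes are uncorrelated. So are distinct coordinates in one class, because $y_t^2=k_t/4+\sum_{a\ne a'}x_ax_{a'}$.

Consider $y=y_0+\sqrt d\,\zeta A$, where $\zeta\in\Z^T$ is random with $\|\zeta\|_1\le2$. Such a $y$ is a short representative of $r$. Condition \eqref{mom} says that $\E\zeta=\beta$ and $\E\zeta^\top\zeta=S$, where
\[
\beta=-y_0A^{-1}/\sqrt d,\qquad S=\frac1{4C^2}(I+R)^\top P(I+R)+\beta^\top\beta .
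\]
For large $d$, our estimates give $|4C^2S_{st}-P_{st}|\le6p_sp_t/C$ and $4C^2|\beta_s|\le p_s/10$. As $6\cdot97/C<0.6$, we obtain
\[
S_{ss}>|\beta_s|+\sum_{t\ne s}|S_{st}|,\qquad \operatorname{tr}S<1.
\]
Any vector $\beta$ and symmetric matrix $S$ satisfying these inequalities can be realised. For $s<t$, give mass $|S_{st}|/2$ to each of $\pm(e_s+\operatorname{sgn}(S_{st})e_t)$. Give mass $\frac12(S_{ss}-\sum_{t\ne s}|S_{st}|\pm\beta_s)$ to $\pm e_s$, and the remaining mass to $0$.

The inequalities are strict, so all moments near \eqref{mom} are also attainable. We can therefore mix in a small multiple of the uniform distribution on the profiles of $\Sigma(r)$ and still achieve \eqref{mom}.

(b) Let $Q$ be the quotient of $\Z^T$ by the group generated by the short relations. Let $u$ be the vector $\be_t$ for the hub $1/M_0$. Let $v$ be a vector supported on the hubs, with entries $O(\rho)$, that represents $\lambda$. Put $\be_{X_m}=0$. A relation with chain entries $O(1)$ and hub entries $O(m)$ is short, so in $Q$ we have
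\[
\be_{Y_i}=C\sum_jH_{ij}\be_{X_j}+\mathbf 1_{i=0}\,v,\qquad
C\sum_iH_{ji}\be_{Y_i}=\be_{X_{j+1}}-\ell_ju+CH_{j0}v .
\]
Hence $\be_{X_{j+1}}=B\be_{X_j}+\ell_ju$ in $Q$.

For the same reason, the following hold in $Q$: $u=\be_{X_{3m/4}}$; for each hub $t$, the vector $\be_t$ equals some $\be_{X_j}$; and $\be_{X_j}=0$ whenever $\xi_j\equiv0$. So $u=B^{3m/4}\be_{X_0}$, and $\be_{X_0}$ generates $Q$. The leg with $L=M_0$ gives $M_0u=0$. Thus $|Q|\le M$. The lattice $\mathcal R$ of all relations has index exactly $M$, because $1/M$ is represented. Hence the short relations generate $\mathcal R$.

The rows of $I-A_1A_0^{-1}$ have $\ell^1$-norm at most $2$, so $|\det A|\le(4B)^{m+48}\le M^{3/2}$. The row lattice of $A$ therefore has index at most $\sqrt M$ in $\mathcal R$. So subtracting at most $\sqrt M$ short relations from $V$ leaves a vector $V'$ in the row lattice, with $\|V'\|_*\le\|V\|_*+k\sqrt M$. By \eqref{inv}, $V'$ is a signed sum of at most $\|V'\|_*$ rows of $A$.
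\end{proof}

\section{The exceptional cells}\label{corner}

By Lemma~\ref{system}, $g_0$ and $g_1$ are rich and the short relations generate all relations. It remains to supply $Z$, $\eps$ and the entries $f_c$ for Proposition~\ref{complete}. In this section, $o(1)$ denotes a quantity that is as small as we wish when $m_0$ is large in terms of $d$.

Put $\eps_{11}=\eps_0$, and give $f_{11}$ the profile $\be_{g_2}$. Let $g^0$ be the matrix $g$ obtained if all other entries of $\eps$ are zero. Its $(1,1)$ entry is $g_2$. Its first row and first column have sum $-\omega$, and all other lines have sum $0$. So $g^0$ satisfies (i).

\paragraph{The targets.}
All weights are good, so there is a unique $w^*\in[-\eta,\eta]^k$ with $N\theta-w^*\in(\frac12+\Z)^k$. It is constant on classes, and $Mw^*$ is integral. Define $\tau\in[0,2)$ by requiring that
\begin{equation}\label{tau}
N\|\theta\|_2^2-2\theta\cdot w^*+\|g^0\|_2^2+\tau
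\end{equation}
be an odd integer. Then $\tau\in4M^{-2}\Z$, since $4\mid k_t$ and $G_0\subseteq2M^{-1}\Z$.

Now we choose $\lambda$. As $N\lambda\in\Z$, neither $w^*$ nor the $\kappa_t$ depend on it. Changing $\lambda$ from $0$ to $j/K$ adds $j/K$ to the $d$ coordinates of $\theta$ in class $Y_0$. If $a$ is one of these coordinates, the first two terms of \eqref{tau} change in total by
\[
\frac{dj}K\cdot2(N\theta_a-w_a^*)+\frac{dNj^2}{K^2}.
\]
Here $2(N\theta_a-w^*_a)$ is odd, the last term is even, and $K/d$ is a power of $2$. So we can shift $\tau$ modulo $2$ by any multiple of $d/K$. Fix $\lambda$ so that
\[
d/K\le\tau<2d/K.
\]

\paragraph{Blocks.}
The rest of $Z$ consists of $2\times2$ \emph{blocks}, each in its own two rows and two columns, avoiding the first row and column. A block is specified by a positive $\delta\in M^{-1}\Z$ and a representative $y$ of $\delta$ with $|y_t|\le k_t/10$. Its diagonal cells have $\eps_c=\delta$ and an entry of profile $\be_{g_0}+y$. Its other two cells have $\eps_c=-\delta$ and an entry of profile $\be_{g_0}-y$.

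A block preserves (i). It contributes $4\delta$ to $\|\eps\|_1$, $4\delta^2$ to $\|g\|_2^2$, and $4\delta y$ to $\pi(w)$. We use three kinds of block.

\emph{First kind.} Split the integer vector $\lfloor K\pi(w^*)/4\rfloor$ as evenly as possible into $2^{-10}K$ integer vectors $y'$. Each has $|y'_t|\le k_t/64+2$. Multiples of $K^{-2}$ are cheap. So we can add to each $y'$ a vector supported on the hubs, with entries $O(\rho)$, to get a vector $y$ representing some $\delta\in[K^{-1},K^{-1}+K^{-2})$. These blocks satisfy
\[
\sum4\delta\le2^{-7},\qquad\sum4\delta^2\le1/K,\qquad
\Big\|\sum4\delta y-\pi(w^*)\Big\|_*=O\big(k/K+\rho/\sqrt m\big)=o(1).
\]

\emph{Second kind.} Write what remains of $\tau$, after subtracting this $\sum4\delta^2$, as $4L/M^2$. Then $L$ is an integer with $M/8\le L\le dM^2/K$. Write $L-M/8=\sum_jr_jB^{2j}$ with $0\le r_j<B^2$. For each $j$ take $r_j$ blocks with $\delta=B^j/M$ and $y=\be_{X_j}$. These blocks have $\sum\delta\le2B^2\sqrt{d/K}=o(1)$.

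\emph{Third kind.} Take $M/8$ blocks with $\delta=1/M$ and $y=\be_{X_0}$.

Altogether, $\|g\|_2^2=\|g^0\|_2^2+\tau$ and $\|\eps\|_1\le\eta+2^{-7}+o(1)+\frac12<1$. So (i) and (iv) hold, and (ii) and (iii) will hold once $w=w^*$. Every block cell has $|\eps_c|\ge1/M$, so $|Z|\le M=(\log n)^{O(1)}$. We finish by refilling the $M/2$ cells of the third kind so that $w=w^*$.

\paragraph{Correcting the profiles.}
First choose all the entries arbitrarily with the stated profiles. The vector $Mw$ is integral, because $M\eps_0$ is even and each block contributes an integer vector. Also $\|\pi(w^*-w)\|_*\le\frac12+o(1)$.

We claim that $M\pi(w^*-w)$ is a relation. Multiply the integer \eqref{tau} by $M$. The number $M\theta\cdot(N\theta-w^*)$ is an integer because the classes have even size. Hence $M\theta\cdot w^*\equiv M\|g\|_2^2$. Next, $M\langle g-\eps,g\rangle$ is an integer by (i), since every $M\alpha_i$ is an integer. Therefore
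\[
M\theta\cdot w^*\equiv\sum_cM\eps_cg_c\equiv\sum_cM\eps_c\,\theta\cdot f_c=M\theta\cdot w,
\]
as claimed.

By Lemma~\ref{system}(b), $M\pi(w^*-w)$ is a sum of at most $M$ short relations. Assign at most two of them to each cell $c$ of the third kind, and add them to its profile with the sign of $\eps_c$. The new profiles still represent $g_c$. They satisfy $|y_t|\le0.04k_t$ and give $\pi(w)=\pi(w^*)$.

\paragraph{Correcting the coordinates.}
Let $w'$ be the contribution to $w$ of the cells not of the third kind, and put $U=M(w^*-w')\in\Z^k$. Then
\[
\|U\|_\infty\le M\big(\eta+\tfrac12(\eta+2^{-7}+o(1))\big)\le M/100.
\]
We need the $M/2$ vectors $\operatorname{sgn}(\eps_c)f_c\in\Omega$ of the third kind to have their prescribed profiles and to have sum $U$.

For each class $t$, this asks for a $0/1$ matrix with $M/2$ rows and $k_t$ columns. Its row sums $R_c\in[0.46k_t,0.54k_t]$ and column sums $S_a=M/4+U_a\in[0.24M,0.26M]$ are prescribed integers with the same total $W$. The real matrix $(R_cS_a/W)$ has these sums and has entries in $[0,1]$. By integrality of network flows, the required $0/1$ matrix exists.

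Now $w=w^*$, and Proposition~\ref{complete} gives a maximal set of $97dm$ MOFS. This completes the proof of Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{small}}

Fix $k\le4$, and suppose that maximal sets of $k$ MOFS exist for a sequence of orders $n\to\infty$. We pass to subsequences freely.

A \emph{rectangle} consists of rows $i\ne i'$ and columns $j\ne j'$. Its \emph{value} is
\[
f_{ij}-f_{ij'}-f_{i'j}+f_{i'j'}\in\{0,\pm1,\pm2\}^k.
\]
We may assume that, for each $v$, the maximum number of cell-disjoint rectangles of value $v$ either is bounded or tends to infinity. In the latter case call $v$ \emph{popular}. There is a set $Z$ of boundedly many cells that meets every rectangle of unpopular value. In this section $\Lambda$ is the lattice generated by the popular values, and $G=\Z^k/\Lambda$.

We may also assume that each value has a limiting density among the rectangles. The mean of $vv^\top$ over all quadruples $(i,i',j,j')$ is $I$, by orthogonality and the vanishing line sums. So the values of positive density span $\R^k$, and $G$ is finite.

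Call a line \emph{clean} if it misses $Z$, and assume that the first row and column are clean. Put $E_{ij}=f_{ij}-f_{i1}-f_{1j}+f_{11}$. Then $E_c\in\Lambda$ for $c\notin Z$. For a frequency square $X$ put $\Phi(X)=\frac12\sum_cX_cf_c\in\Z^k$. The line sums give
\[
\Phi(X)=\sum_{c:\,X_c=1}E_c-2Nf_{11}.
\]
So the image of $\Phi(X)$ in $G$ lies in the set
\[
\mathcal P=\Big\{\sum_{c\in S}E_c-2Nf_{11}:S\subseteq Z\Big\}\subseteq G.
\]
Taking $S=\emptyset$, and then $X=F_t$, shows that
\begin{equation}\label{inP}
-2Nf_{11}\in\mathcal P,\qquad Ne_t\in\mathcal P\quad(1\le t\le k).
\end{equation}

\begin{lemma}\label{nozero}
For large $n$ in the sequence, $0\notin\mathcal P$.
\end{lemma}

\begin{proof}
Suppose that $S\subseteq Z$ gives $0$. The popular values are closed under negation. So there is a constant $R$ such that every vector of $\Lambda\cap[-k,k]^k$ is a sum of at most $R$ of them. Reserve $R$ rectangles of each popular value, all cell-disjoint and avoiding $Z$.

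Set $X=1$ on $S$ and $X=-1$ on $Z\setminus S$. On each reserved rectangle put the checkerboard pattern whose reversal adds the value of the rectangle to $\Phi$. The prescribed cells lie in a square subarray of bounded order. Complete it arbitrarily to a $\pm1$ matrix $A$, and extend it to a corner $\left(\begin{smallmatrix}A&-A\\-A&A\end{smallmatrix}\right)$.

Pair the rows, and pair the columns, so that the corner is a union of the resulting $2\times2$ tiles. A value of positive density has arbitrarily many line-disjoint rectangles avoiding the lines of the corner. So we can arrange for any fixed number of tiles outside the corner to have each such value.

On each tile outside the corner put a checkerboard pattern multiplied by a parameter in $[-1,1]$. The corner makes a bounded contribution to $\Phi$, and the values of positive density span $\R^k$. Hence, with enough such tiles, the $k$ equations $\Phi=0$ have a solution. As in \cite{BF}, take a vertex of the polytope of solutions. At most $k$ of its parameters differ from $\pm1$. Round these to the nearest sign.

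We obtain a frequency square $X$ with $\|\Phi(X)\|_\infty\le k$. By the choice of $S$, also $\Phi(X)\in\Lambda$. Reversing suitable reserved rectangles makes $\Phi(X)=0$, contradicting maximality.
\end{proof}

Summing $E$ along a clean row $i$ gives $n(f_{i1}-f_{11})\in\Lambda$, and similarly for columns. Hence $n(f_{ij}-f_{11})\in\Lambda$ whenever row $i$ and column $j$ are clean.

We may assume that the distribution of the entries of $f$ converges to a distribution $\nu$ on $\Omega$. Under $\nu$ the coordinates are unbiased and pairwise independent. For large $n$,
\begin{equation}\label{supp}
n(x-f_{11})\in\Lambda\quad\text{for all }x\in\operatorname{supp}\nu.
\end{equation}
In particular, $ne_t\in\Lambda$ if two points of the support differ only in coordinate $t$.

\paragraph{The case $4\mid n$.}
Here $n\mid N$. By \eqref{inP} and Lemma~\ref{nozero}, no two points of the support of $\nu$ differ in exactly one coordinate. This excludes $k\le2$, since $\nu$ is then uniform.

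Let $k=4$. With $s=2x$, pairwise independence gives
\[
16\nu(x)=1+s_1s_2s_3s_4(c_0+c_1s_1+c_2s_2+c_3s_3+c_4s_4).
\]
For every $s_1,s_2,s_3$ this vanishes for some choice of $s_4$. Hence
\[
(1+c_4s_1s_2s_3)^2=(c_0+c_1s_1+c_2s_2+c_3s_3)^2
\]
on $\{\pm1\}^3$. Comparing coefficients of $s_1s_2s_3$ gives $c_4=0$, and likewise $c_1=c_2=c_3=0$. So $\nu$ is symmetric under $x\mapsto-x$. Adding \eqref{supp} for $x$ and $-x$ gives $2nf_{11}\in\Lambda$. This contradicts \eqref{inP} and Lemma~\ref{nozero}.

Let $k=3$. Then $8\nu(x)=1\pm s_1s_2s_3$, so $\nu$ is uniform on the vertices $x_1,\dots,x_4$ of a regular tetrahedron centred at $0$. All but $o(n)$ lines are clean and have only $o(n)$ entries other than these vertices. Call such lines \emph{typical}. A typical line has sum zero, so it contains each $x_a$ in $n/4+o(n)$ cells.

Given $a\ne b$, a typical column contains $x_a$ and $x_b$ in two typical rows. Modulo $\Lambda$, these two rows differ by $x_a-x_b$ in every column. So the image of $\nu$ in $\R^3/\Lambda$ is invariant under translation by every $x_a-x_b$. It is therefore uniform on a coset of a subgroup of order $1$, $2$ or $4$. In each case the four points can be labelled so that $x_1+x_2-x_3-x_4\in\Lambda$. This vector equals $2(x_1+x_2)=\pm2e_t$ for some $t$. As $N$ is even, $Ne_t\in\Lambda$, again a contradiction.

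\paragraph{The case $n\equiv2\pmod4$ and $k=2$.}
Here $\nu$ is uniform, so $nG=0$ and hence $2NG=0$. By \eqref{inP} and Lemma~\ref{nozero}, $Ne_1$ and $Ne_2$ are nonzero elements of the $\mathbb F_2$-vector space $NG$. Some linear functional equals $1$ on both. It follows that every vector of $\Lambda$ has even coordinate sum.

The nonzero popular values are therefore among $(\pm1,\pm1)$, $(\pm2,0)$, $(0,\pm2)$ and $(\pm2,\pm2)$. Any two independent vectors in this list have determinant $\pm2$, $\pm4$ or $\pm8$. So $G$ is a $2$-group, and $nG=0$ gives $2G=0$. Thus $\mathcal P$ is a coset of a subgroup, and it contains the sum of any three of its elements. As $N$ is odd, \eqref{inP} says that $\mathcal P$ contains $e_1$, $e_2$ and $e_1+e_2$. Hence $0\in\mathcal P$, contradicting Lemma~\ref{nozero}. This completes the proof of Theorem~\ref{small}.\qed

\begin{thebibliography}{99}
\bibitem{AKPSS} N. Alon, D. J. Kleitman, C. Pomerance, M. Saks and P. Seymour, The smallest $n$-uniform hypergraph with positive discrepancy, \emph{Combinatorica} 7 (1987), 151--160.
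\bibitem{AV} N. Alon and V. H. V\~u, Anti-Hadamard matrices, coin weighing, threshold gates and indecomposable hypergraphs, \emph{J. Combin. Theory Ser. A} 79 (1997), 133--160.
\bibitem{BF} J. Beck and T. Fiala, ``Integer-making'' theorems, \emph{Discrete Appl. Math.} 3 (1981), 1--8.
\bibitem{BCW} C. Bodkin, N. J. Cavenagh and I. M. Wanless, Maximal sets of mutually orthogonal frequency squares and Doehlert--Klee designs, arXiv:2511.00921.
\bibitem{BW} C. Bodkin and I. M. Wanless, Mutually orthogonal binary frequency squares of mixed type, arXiv:2212.01746.
\bibitem{BCMW} T. Britz, N. J. Cavenagh, A. Mammoliti and I. M. Wanless, Mutually orthogonal binary frequency squares, \emph{Electron. J. Combin.} 27(3) (2020), P3.7.
\bibitem{CMW} N. J. Cavenagh, A. Mammoliti and I. M. Wanless, Maximal sets of mutually orthogonal frequency squares, arXiv:2009.03475.
\bibitem{CP} D. Cherkashin and F. Petrov, On small $n$-uniform hypergraphs with positive discrepancy, arXiv:1706.05539.
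\bibitem{H} J. H{\aa}stad, On the size of weights for threshold gates, \emph{SIAM J. Discrete Math.} 7 (1994), 484--492.
\bibitem{JP} J. Jedwab and T. Popatia, A new representation of mutually orthogonal frequency squares, arXiv:2003.03920.
\end{thebibliography}

\end{document}
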